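\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\D}{{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
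\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dS}{\,{\rm d}S_x}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intB}[1]{\int_{\partial\Omega} #1 \dS}

\title{A one--level construction of dissipative solutions\\ for compressible viscous fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abbatiello, Feireisl, and Novotn\'y on the global existence of dissipative solutions for barotropic fluids with an implicit rheological law and inflow--outflow boundary conditions on a Lipschitz domain. Both field equations are approximated by a Galerkin method in the entropy variables. The approximate problem is a system of ordinary differential equations, its density is non--negative by construction, and its energy inequality is obtained by testing with the unknown. The data are not regularized, and one passage to the limit produces the solution.
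\end{abstract}

\tableofcontents

\section{Introduction}

A barotropic viscous fluid in a bounded domain $\Omega\subset R^d$ is described by its density $\vr$, its velocity $\vu$, and the viscous stress $\bS$. These fields obey three laws:
\begin{itemize}
\item {\bf mass balance}
\begin{equation}\label{P1}
\partial_t\vr+\Div(\vr\vu)=0;
\end{equation}
\item {\bf momentum balance}
\begin{equation}\label{P2}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)=\Div\bS;
\end{equation}
\item {\bf rheological law}
\begin{equation}\label{P3}
\bS:\Ds\vu=F(\Ds\vu)+F^*(\bS),\quad\mbox{that is,}\quad \bS\in\partial F(\Ds\vu).
\end{equation}
\end{itemize}
Here $\Ds\vu$ is the symmetric part of $\Grad\vu$, and $F$ is a convex potential with conjugate $F^*$. The fluid may enter and leave $\Omega$. With $\mathbf{n}$ the outer normal, the {\bf boundary and initial conditions} are
\begin{equation}\label{P4}
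\vu|_{\partial\Omega}=\vu_B,\qquad \vr=\vr_B\ \mbox{where}\ \vu_B\cdot\mathbf{n}<0,\qquad \vr(0,\cdot)=\vr_0,\qquad \vr\vu(0,\cdot)=\vm_0 .
\end{equation}

For a Newtonian fluid with $p=a\vr^\gamma$, $\gamma>d/2$, global weak solutions are provided by the theory of Lions \cite{Li} and Feireisl \cite{Fe}; for inflow see Chang, Jin, and Novotn\'y \cite{ChJiNo}. To cover general $F$ and $p$, Abbatiello, Feireisl, and Novotn\'y \cite{AFN} introduced \emph{dissipative solutions}, for which \eqref{P2} holds up to a Reynolds stress controlled by the loss of energy. Their main result \cite[Theorem 3.8]{AFN} states that such solutions exist globally for all data of finite energy. It remains the basis of the theory, see Abbatiello and Feireisl \cite{AbFe}.

The proof in \cite{AFN} adds artificial viscosity to \eqref{P1}. This requires a parabolic Robin problem on a Lipschitz domain to be solved, with a maximum principle, renormalization, and a lower bound for the density. That problem is coupled to a Galerkin approximation of \eqref{P2} by a fixed point argument. Three successive limits follow, and the last one uses the Div--Curl lemma. Kwon and Novotn\'y \cite{KwNo} found a second construction, by a finite element--finite volume scheme, for Newtonian fluids in polyhedral domains. Eiter and Lasarzik \cite{EiLa}, see also \cite{EiLaSl}, construct related solutions of the Euler equations and other systems by solving a saddle point problem in each time step. To our knowledge that method has not been applied to \eqref{P1}--\eqref{P4}.

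We prove the full existence theorem of \cite{AFN} without solving any auxiliary partial differential equation. Let $P$ be the pressure potential. The energy $\frac12\vr|\vu-\vu_B|^2+P(\vr)$ is a convex function of $[\vr,\vr(\vu-\vu_B)]$, and its gradient consists of the \emph{entropy variables}
\[
z=P'(\vr)-\tfrac12|\vv|^2,\qquad \vv=\vu-\vu_B .
\]
We look for $[z,\vv]$ in a finite--dimensional space and \emph{define} $\vr=(P^*)'(z+\frac12|\vv|^2)$. This density is non--negative, and the multiplier that gives the energy balance is an admissible test function. The Fenchel--Young inequality takes care of both the inflow and the initial data.

Entropy variables go back to Godunov \cite{Go} and Mock \cite{Mo}. That Galerkin methods in these variables inherit the entropy balance is well known in numerical analysis, see Hughes, Franca, and Mallet \cite{HFM} and Tadmor \cite{Ta}. J\"ungel \cite{Ju} uses them, with a regularization in the entropy variable, to get non--negative densities in cross--diffusion systems. The closest use in an existence proof for fluids is in \cite{EiLa}, where the energy identity for states generated by smooth entropy variables is a key hypothesis. Evolving $\vr\vv$, with an upwind mass flux on the boundary, is also done in \cite{KwNo}. Our contribution is the observation that these ideas combine into one ordinary differential system which accommodates vacuum, inflow, and a non--smooth $F$, and whose limit is a dissipative solution.

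The paper proceeds as follows.
\begin{itemize}
\item {\bf Formulation.} Section \ref{W} recalls the hypotheses and the notion of solution from \cite{AFN}.
\item {\bf Approximation.} In Section \ref{A} we solve the Galerkin system and derive its energy inequality.
\item {\bf Limit.} In Section \ref{L} we pass to the limit and obtain the main result, Theorem \ref{T}. An elementary lemma on products is proved in the Appendix.
\end{itemize}

\section{Weak formulation}\label{W}

Throughout, $\Omega\subset R^d$, $d\ge2$, is a bounded Lipschitz domain, $T>0$ is arbitrary, and $Q=(0,T)\times\Omega$. Functions of class $C^1$ on $\Ov Q$ are restrictions of $C^1$ functions on $R^{1+d}$. We write
\[
b=\vu_B\cdot\mathbf{n},\qquad b^\pm=\max\{\pm b,0\},\qquad \bD^0=\bD-\tfrac1d\tr[\bD]\,\bI .
\]
The positive constants $c$, $C$ never depend on the approximation parameter $n$.

\subsection{Constitutive hypotheses}

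\subsubsection{Pressure}

The pressure and its potential $P$, which solves $\vr P'(\vr)-P(\vr)=p(\vr)$, satisfy
\begin{equation}\label{S1}
\begin{gathered}
p\in C[0,\infty)\cap C^2(0,\infty),\quad p(0)=P(0)=0,\quad p'>0\ \mbox{in}\ (0,\infty),\\
P-\underline a\,p\ \ \mbox{and}\ \ \Ov a\,p-P\ \ \mbox{are convex for some}\ \underline a,\Ov a>0 .
\end{gathered}
\end{equation}
As $P(\vr)=\vr\int_1^\vr p(s)s^{-2}\,\D s+P(1)\vr$ and $P''=p'/\vr$, the function $P$ is continuous and strictly convex on $[0,\infty)$. Hence $p$ is convex as well. The inequality $\Ov a p''\ge p'/\vr$ gives $p'(\vr)\ge p'(1)\vr^{1/\Ov a}$ for $\vr\geq1$, so that
\begin{equation}\label{S2}
P(\vr)\ge c\vr^\gamma-C\quad\mbox{for all}\ \vr\ge0
\end{equation}
with $\gamma=1+1/\Ov a$. We fix any $\gamma>1$ for which \eqref{S2} holds. Since $P-\underline a p$ lies above an affine function, we also have $p\le C(P+C)$.

\subsubsection{Viscous potential}

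The potential $F:R^{d\times d}_{\rm sym}\to[0,\infty)$ is convex, and $F(0)=0$. For each $R>0$ there is an increasing convex function $A_R$, with $A_R(0)=0$ and $a_1A_R(s)\le A_R(2s)\le a_2A_R(s)$ for some $a_2\ge a_1>2$, such that
\begin{equation}\label{S3}
F(\bD+\bQ)-F(\bD)-\bS:\bQ\ge A_R(|\bQ^0|)\quad\mbox{whenever}\ |\bD|\le R,\ \bS\in\partial F(\bD).
\end{equation}
We use \eqref{S3} only for $R=1$, $\bD=\bS=0$. Iterating $A_1(2s)\ge a_1A_1(s)$ we get
\begin{equation}\label{S4}
F(\bQ)\ge c|\bQ^0|^q-C,\qquad q=\min\{2,\log_2a_1\}\in(1,2].
\end{equation}
Moreover $F^*\geq0$, and $F^*$ is superlinear because $F^*(\bS)\ge M|\bS|-\max_{|\bD|\le M}F(\bD)$ for all $M>0$.

\subsection{Field equations and energy inequality}

As usual, $|\vm|^2/\vr$ stands for the convex l.s.c.\ function equal to $0$ at $[\vr,\vm]=[0,0]$ and to $\infty$ at all other points with $\vr\le0$. The energy density and the momentum flux are
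\[
e(\vr,\vm)=\frac{|\vm-\vr\vu_B|^2}{2\vr}+P(\vr),\qquad \bA(\vr,\vm)=1_{\vr>0}\frac{\vm\otimes\vm}{\vr}+p(\vr)\bI .
\]
For $\vm=\vr\vu$ they equal $\frac12\vr|\vu-\vu_B|^2+P(\vr)$ and $\vr\vu\otimes\vu+p(\vr)\bI$. The space $L^\infty(0,T;\mathcal M(\Ov\Omega))$ is the dual of $L^1(0,T;C(\Ov\Omega))$, and $\mathcal M^+$ denotes non--negative, or positive semi--definite, measures.

\begin{Definition}[{\bf Dissipative solution}, {\cite[Definition 2.1]{AFN}}]\label{D}
A pair $[\vr,\vu]$ is a \emph{dissipative solution} of \eqref{P1}--\eqref{P4} if the following holds.
\begin{itemize}
\item {\bf Regularity.} We have $\vr\ge0$, $\vu-\vu_B\in L^q(0,T;W^{1,q}_0(\Omega;R^d))$ for some $q>1$, and
\[
\vr\in C_{\rm weak}([0,T];L^\gamma(\Omega))\cap L^\gamma((0,T)\times\partial\Omega;|b|\dS\dt),\quad
\vm=\vr\vu\in C_{\rm weak}([0,T];L^{\frac{2\gamma}{\gamma+1}}(\Omega;R^d)),
\]
with $\vr(0,\cdot)=\vr_0$, $\vm(0,\cdot)=\vm_0$.
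\item {\bf Equation of continuity.} For all $\tau\in[0,T]$ and $\varphi\in C^1(\Ov Q)$,
\begin{equation}\label{W1}
\left[\intO{\vr\varphi}\right]_{t=0}^{t=\tau}+\int_0^\tau\!\!\intB{\varphi\,(\vr b^+-\vr_Bb^-)}\dt=\int_0^\tau\!\!\intO{\big[\vr\partial_t\varphi+\vm\cdot\Grad\varphi\big]}\dt .
\end{equation}
\item {\bf Momentum equation.} There are $\bS\in L^1(Q;R^{d\times d}_{\rm sym})$ and $\fR\in L^\infty(0,T;\mathcal M^+(\Ov\Omega;R^{d\times d}_{\rm sym}))$ such that, for all $\tau\in[0,T]$ and $\bpsi\in C^1(\Ov Q;R^d)$ with $\bpsi|_{\partial\Omega}=0$,
\begin{equation}\label{W2}
\begin{split}
\left[\intO{\vm\cdot\bpsi}\right]_{t=0}^{t=\tau}&=\int_0^\tau\!\!\intO{\big[\vm\cdot\partial_t\bpsi+(\bA(\vr,\vm)-\bS):\Grad\bpsi\big]}\dt\\
&\quad+\int_0^\tau\!\!\int_\Omega\Grad\bpsi:\D\fR(t)\dt .
\end{split}
\end{equation}
\item {\bf Energy inequality.} There is $\fE\in L^\infty(0,T;\mathcal M^+(\Ov\Omega))$ such that, for all $\tau\in[0,T]$,
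\begin{equation}\label{W3}
\begin{split}
&\left[\intO{e(\vr,\vm)}\right]_{t=0}^{t=\tau}+\int_{\Ov\Omega}\D\fE(\tau)+\int_0^\tau\!\!\intO{\big[F(\Ds\vu)+F^*(\bS)\big]}\dt\\
&\quad+\int_0^\tau\!\!\intB{\big[P(\vr)b^+-P(\vr_B)b^-\big]}\dt\\
&\le\int_0^\tau\!\!\intO{\Big[(\bS-\bA(\vr,\vm)):\Grad\vu_B+\tfrac12\vm\cdot\Grad|\vu_B|^2\Big]}\dt-\int_0^\tau\!\!\int_{\Ov\Omega}\Grad\vu_B:\D\fR(t)\dt .
\end{split}
\end{equation}
\item {\bf Compatibility of defects.} $\underline d\,\fE\le\tr[\fR]\le\Ov d\,\fE$ for some constants $0<\underline d\le\Ov d$.
\end{itemize}
\end{Definition}

\begin{Remark}
The term $\frac12\vm\cdot\Grad|\vu_B|^2$ is written as $\vr\vu\cdot\vu_B\cdot\Grad\vu_B$ in \cite{AFN}. As there, the boundary value of $\vr$ on the outflow part is a component of the solution, tied to the interior values by \eqref{W1}.
\end{Remark}

\section{Existence}\label{E}

We assume that
\begin{equation}\label{data}
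\begin{gathered}
\vu_B\in C^1(R^d;R^d),\qquad 0\le\vr_B\in L^\infty(\partial\Omega),\\
0\le\vr_0\in L^\gamma(\Omega),\qquad \vm_0\in L^{\frac{2\gamma}{\gamma+1}}(\Omega;R^d),\qquad \intO{\left[\frac{|\vm_0|^2}{2\vr_0}+P(\vr_0)\right]}<\infty .
\end{gathered}
\end{equation}
This includes the data of \cite{AFN}, where $\vr_B$ is in addition $C^1$ and strictly positive. Besides the theorems of Peano, Weierstrass, Rellich, and Dunford--Pettis, we use three standard facts.
\begin{itemize}
\item[{\bf (F1)}] Let $f:R^N\to(-\infty,\infty]$ be proper, l.s.c., superlinear, and strictly convex on its domain. Then $f^*(y)=\sup_x[x\cdot y-f(x)]$ is of class $C^1(R^N)$. The supremum is attained only at $x=\nabla f^*(y)$, and this point is characterized by $y\in\partial f(x)$. See \cite[Theorems 23.5, 25.5, 26.3]{Ro}.
\item[{\bf (F2)}] Let $f:R^N\to(-\infty,\infty]$ be proper, convex, and l.s.c., and let $\mu$ be a finite measure. If $U_n\to U$ weakly in $L^1(\mu)$, then $\int f(U)\,\D\mu\le\liminf\int f(U_n)\,\D\mu$. This follows from the lemmas of Mazur and Fatou.
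\item[{\bf (F3)}] The Korn--Poincar\'e inequality $\|\vv\|_{W^{1,q}(\Omega)}\le C\|(\Ds\vv)^0\|_{L^q(\Omega)}$ holds for $\vv\in C_c^\infty(\Omega;R^d)$, $1<q<\infty$. See e.g.\ \cite[Theorem 3.1]{BCD}.
\end{itemize}

\subsection{Approximation in the entropy variables}\label{A}

\subsubsection{The unknowns}

Extend $P$ by $\infty$ to $\vr<0$ and put $\Pi=P^*$. By (F1), $\Pi\in C^1(R)$, $\Pi'\geq0$, and
\begin{equation}\label{E1}
\vr=\Pi'(h)\quad\Longrightarrow\quad \Pi(h)=h\vr-P(\vr)=p(\vr).
\end{equation}
The last equality holds because $h=P'(\vr)$ if $\vr>0$, while both sides vanish if $\vr=0$.

Choose $\chi_j\in C_c^\infty(\Omega)$ with $0\le\chi_j\le1$, $|\Grad\chi_j|\le Cj$, and $\chi_j=1$ where ${\rm dist}(x,\partial\Omega)\ge1/j$. Let $X_n$ be the space spanned by the pairs $[\pi,0]$ and $[0,\chi_j\boldsymbol\pi]$, where $j\le n$ and $\pi$, $\boldsymbol\pi$ are scalar and $R^d$--valued polynomials of degree at most $n$. We equip $X_n$ with the scalar product $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|$ of $L^2(\Omega;R^{1+d})$.

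To each $w=[z,\vv]\in X_n$ we associate the following continuous functions on $\Ov\Omega$:
\[
h=z+\tfrac12|\vv|^2,\qquad \vr=\Pi'(h),\qquad \vu=\vv+\vu_B,\qquad \vm=\vr\vu,\qquad \bA=\bA(\vr,\vm).
\]
For the stress we use the Yosida approximation of $\partial F$. Let $\bD=\nabla f^*(n\Ds\vu)$, where $f=F+\frac n2|\cdot|^2$, and let $\bS=n(\Ds\vu-\bD)$. By (F1), $\bD$ and $\bS$ are continuous functions of $\Ds\vu$, and $\bS\in\partial F(\bD)$. Therefore
\begin{equation}\label{E2}
\Ds\vu=\bD+\tfrac1n\bS,\qquad \bS:\Ds\vu=F(\bD)+F^*(\bS)+\tfrac1n|\bS|^2 .
\end{equation}

\subsubsection{The Galerkin system}

We seek $w\in C([0,T];X_n)$ such that, for all $\Phi=[\varphi,\bpsi]\in X_n$,
\begin{equation}\label{E3}
\begin{split}
&\frac{\D}{\D t}\left(\intO{\big[\vr\varphi+\vr\vv\cdot\bpsi\big]}+\frac1n\langle w,\Phi\rangle\right)\\
&\qquad=\intO{\big[\vm\cdot\Grad(\varphi-\vu_B\cdot\bpsi)+(\bA-\bS):\Grad\bpsi\big]}-\intB{\varphi\,(\vr b^+-\vr_Bb^-)} .
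\end{split}
\end{equation}
At $t=0$ the expression in parentheses is required to equal
\begin{equation}\label{E4}
\langle y_0,\Phi\rangle:=\intO{\big[\vr_0\varphi+(\vm_0-\vr_0\vu_B)\cdot\bpsi\big]} .
\end{equation}
Apart from the term $\frac1n\langle w,\Phi\rangle$, which prevents degeneracy at vacuum, \eqref{E3} is the sum of \eqref{P1} tested by $\varphi-\vu_B\cdot\bpsi$ and \eqref{P2} tested by $\bpsi$.

The right--hand side of \eqref{E3} has the form $\langle N(w),\Phi\rangle$ with $N:X_n\to X_n$ continuous. The expression in parentheses is $\langle\nabla G(w),\Phi\rangle$, where
\[
G(w)=\intO{\Pi\big(z+\tfrac12|\vv|^2\big)}+\frac1{2n}\|w\|^2 .
\]
As $\Pi$ is convex, non--decreasing, and non--negative, $G\in C^1(X_n)$ is strictly convex and superlinear. By (F1), $\nabla G$ has the continuous inverse $\nabla G^*$. In terms of $y=\nabla G(w)$, the problem thus reads
\[
y'=N(\nabla G^*(y)),\qquad y(0)=y_0 .
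\]
Peano's theorem gives a $C^1$ solution $y$ on a maximal interval, and we set $w=\nabla G^*(y)$.

\subsubsection{The energy inequality}

Put $E(t)=G^*(y(t))=\langle\nabla G(w),w\rangle-G(w)$. By \eqref{E1},
\[
E=\intO{\big[\vr h-\Pi(h)+\tfrac12\vr|\vv|^2\big]}+\frac1{2n}\|w\|^2=\intO{e(\vr,\vm)}+\frac1{2n}\|w\|^2 .
\]
For an arbitrary element $[z,\vv]$ of $X_n$, the Fenchel--Young inequality gives
\[
\vr_0z+(\vm_0-\vr_0\vu_B)\cdot\vv-\Pi(h)=\big[\vr_0h-\Pi(h)\big]+\big[(\vm_0-\vr_0\vu_B)\cdot\vv-\tfrac12\vr_0|\vv|^2\big]\le e(\vr_0,\vm_0).
\]
Integrating and taking the supremum over $X_n$, we obtain
\begin{equation}\label{E5}
E(0)=G^*(y_0)\le\intO{e(\vr_0,\vm_0)} .
\end{equation}

By the chain rule, $E'=\langle y',w\rangle$ is the right--hand side of \eqref{E3} with $\Phi=w$. The function $p(\vr)=\Pi(h)$ is $C^1$ in $x$, and $\Grad p(\vr)=\vr\Grad h$. Consequently,
\[
\begin{split}
\vm\cdot\Grad(z-\vu_B\cdot\vv)+\bA:\Grad\vv&=\vr\vu\cdot\Grad h+p(\vr)\Div\vv-\vv\cdot(\vm\cdot\Grad)\vu_B\\
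&=\Div\big(p(\vr)\vu\big)-\bA:\Grad\vu_B+\tfrac12\vm\cdot\Grad|\vu_B|^2 .
\end{split}
\]
We integrate this identity by the divergence theorem. On $\partial\Omega$ we have $\vv=0$ and $z=h$, so the total boundary integrand is
\[
p(\vr)b-h(\vr b^+-\vr_Bb^-)=-P(\vr)b^++\big[h\vr_B-\Pi(h)\big]b^-\le-P(\vr)b^++P(\vr_B)b^-,
\]
by \eqref{E1} and the Fenchel--Young inequality. Finally, $\bS:\Grad\vv=\bS:\Ds\vu-\bS:\Grad\vu_B$. Together with \eqref{E2}, this yields
\begin{equation}\label{E6}
\begin{split}
E'&+\intO{\Big[F(\bD)+F^*(\bS)+\tfrac1n|\bS|^2\Big]}+\intB{\big[P(\vr)b^+-P(\vr_B)b^-\big]}\\
&\le\intO{\Big[(\bS-\bA):\Grad\vu_B+\tfrac12\vm\cdot\Grad|\vu_B|^2\Big]} .
\end{split}
\end{equation}

To estimate the right--hand side, we use \eqref{S2}, the bound $p\le C(P+C)$, and Young's inequality $|\vm|^{\frac{2\gamma}{\gamma+1}}\le\vr^\gamma+\vr|\vu|^2$. They give the first of the pointwise bounds
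\[
\vr^\gamma+|\vm|^{\frac{2\gamma}{\gamma+1}}+|\bA|\le C\big(e(\vr,\vm)+C\big),\qquad \bS:\Grad\vu_B\le\tfrac12F^*(\bS)+\tfrac12F(2\Ds\vu_B),
\]
and the second is the Fenchel--Young inequality again. Gronwall's lemma, applied to \eqref{E5} and \eqref{E6}, now gives
\begin{equation}\label{E7}
\begin{split}
&\sup_t\left(\intO{\Big[|e(\vr,\vm)|+\vr^\gamma+|\vm|^{\frac{2\gamma}{\gamma+1}}+|\bA|\Big]}+\frac1n\|w\|^2\right)\\
&\qquad+\int_0^T\!\!\intO{\Big[F(\bD)+F^*(\bS)+\tfrac1n|\bS|^2\Big]}\dt+\int_0^T\!\!\intB{\vr^\gamma b^+}\dt\le C,
\end{split}
\end{equation}
at first on the part of $[0,T]$ where the solution is defined. In particular $w$, and hence $y=\nabla G(w)$, stays bounded, so the solution exists on all of $[0,T]$. This proves the following statement.

\begin{Proposition}[{\bf Approximate solutions}]\label{EP}
For every $n\ge1$, problem \eqref{E3}, \eqref{E4} has a solution $w_n\in C([0,T];X_n)$. It satisfies \eqref{E5}--\eqref{E7}, with $C$ independent of $n$.
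\end{Proposition}

\subsection{The limit $n\to\infty$}\label{L}

\subsubsection{Weak convergence}

We attach the index $n$ to all quantities associated with $w_n$. By \eqref{E7}, $\frac1nw_n\to0$ in $C([0,T];L^2(\Omega))$ and $\frac1n\bS_n\to0$ in $L^2(Q)$. As $q\le2$, it follows from \eqref{S4}, \eqref{E2}, and (F3) that $\vv_n$ is bounded in $L^q(0,T;W^{1,q}_0(\Omega))$. The sequence $\bS_n$ is equi--integrable because $F^*$ is superlinear. Thus, along a subsequence,
\begin{equation}\label{L1}
\begin{aligned}
{}[\vr_n,\vm_n]&\to[\vr,\vm]&&\mbox{weakly in}\ L^\gamma(Q)\times L^{\frac{2\gamma}{\gamma+1}}(Q),\\
\vv_n&\to\vv=:\vu-\vu_B&&\mbox{weakly in}\ L^q(0,T;W^{1,q}_0(\Omega)),\\
[\bD_n,\bS_n]&\to[\Ds\vu,\bS]&&\mbox{weakly in}\ L^1(Q),\\
\bA_n&\to\Ov{\bA}&&\mbox{weakly-(*) in}\ L^\infty(0,T;\mathcal M(\Ov\Omega)),\\
\vr_n|_{\partial\Omega}&\to\vr&&\mbox{weakly in}\ L^\gamma((0,T)\times\partial\Omega;b^+\dS\dt).
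\end{aligned}
\end{equation}
The last line defines $\vr$ where $b>0$. On the rest of $\partial\Omega$ we put $\vr=\vr_B$.

Fix $\Phi=[\varphi,\bpsi]\in\bigcup_kX_k$ and integrate \eqref{E3} over $(0,\tau)$. The right--hand side is affine in the quantities listed in \eqref{L1}. Hence, for \emph{every} $\tau\in[0,T]$,
\begin{equation}\label{L2}
\begin{split}
&\lim_{n\to\infty}\intO{\big[\vr_n\varphi+(\vm_n-\vr_n\vu_B)\cdot\bpsi\big](\tau)}\\
&\quad=\intO{\big[\vr_0\varphi+(\vm_0-\vr_0\vu_B)\cdot\bpsi\big]}+\int_0^\tau\!\!\intO{\big[\vm\cdot\Grad(\varphi-\vu_B\cdot\bpsi)-\bS:\Grad\bpsi\big]}\dt\\
&\qquad+\int_0^\tau\!\!\int_{\Ov\Omega}\Grad\bpsi:\D\Ov{\bA}(t)\dt-\int_0^\tau\!\!\intB{\varphi\,(\vr b^+-\vr_Bb^-)}\dt .
\end{split}
\end{equation}
The right--hand side is absolutely continuous in $\tau$, and $\bigcup_kX_k$ is dense in $L^s(\Omega;R^{1+d})$ for every finite $s$. In view of \eqref{E7}, the sequence $[\vr_n,\vm_n](\tau)$ therefore converges weakly in $L^\gamma(\Omega)\times L^{\frac{2\gamma}{\gamma+1}}(\Omega)$ for every $\tau$. Its limit is weakly continuous in $\tau$ and equals $[\vr_0,\vm_0]$ at $\tau=0$. By dominated convergence in time, it is a representative of $[\vr,\vm]$, and we use this representative from now on.

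Since $\vr_n|\vu_n|^2\le\tr[\bA_n]$ is bounded in $L^1(Q)$, Lemma \ref{AL} in the Appendix applies to each component of $\vu_n$. It shows that
\[
\vm=\vr\vu\quad\mbox{a.e.\ in}\ Q .
\]

\subsubsection{The Reynolds stress}

For each $\xi\in R^d$, the function
\[
[\vr,\vm]\mapsto\frac{|\vm\cdot\xi|^2}{\vr}+p(\vr)|\xi|^2
\]
is convex and l.s.c., and it equals $\bA(\vr,\vm):(\xi\otimes\xi)$ when $\vm=\vr\vu$. Applying (F2) at fixed times, we see that $\bA(\vr,\vm)\in L^\infty(0,T;L^1(\Omega))$. Define
\[
\fR=\Ov{\bA}-\bA(\vr,\vm),\qquad \fE=\kappa\,\tr[\fR],\qquad \kappa=\min\left\{\frac12,\frac{\underline a}{d}\right\}.
\]
By (F2) with $\D\mu=\theta\dx\dt$, we have $\int_0^T\!\int_{\Ov\Omega}\theta\,(\xi\otimes\xi):\D\fR(t)\dt\ge0$ for all non--negative $\theta\in C(\Ov Q)$. Letting $\xi$ and $\theta$ run through countable dense sets, we conclude that $\fR(t)$ is positive semi--definite for a.a.\ $t$. The defects are compatible by definition, with $\underline d=\Ov d=1/\kappa$.

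\subsubsection{The field equations}

Taking $\bpsi=0$ in \eqref{L2}, we get \eqref{W1} for polynomials $\varphi(x)$. The product rule for absolutely continuous functions extends it to polynomials in $(t,x)$, and these are dense in $C^1(\Ov Q)$.

Next, take $\varphi=0$, $\bpsi=\chi_j\boldsymbol\pi$ in \eqref{L2}, and add \eqref{W1} tested by $\vu_B\cdot\bpsi$. The result is \eqref{W2} for the test function $\chi_j\boldsymbol\pi$. By the product rule and density again, \eqref{W2} holds for $\chi_j\bpsi$ with any $\bpsi\in C^1(\Ov Q;R^d)$. If $\bpsi|_{\partial\Omega}=0$, then $|\bpsi|\le C\,{\rm dist}(x,\partial\Omega)$. The functions $\chi_j\bpsi$ are then bounded in $C^1(\Ov Q)$, and they converge to $\bpsi$, together with their first derivatives, at every point of $[0,T]\times\Omega$. Dominated convergence gives \eqref{W2} for $\bpsi$.

\subsubsection{The energy inequality}

Write \eqref{W3} as $\intO{e(\vr,\vm)(\tau)}+\int_{\Ov\Omega}\D\fE(\tau)\le H(\tau)$, where $H(\tau)$ collects the initial energy and all integrals over $(0,\tau)$. Integrate \eqref{E6} over $(0,\tau)$, use \eqref{E5}, and discard the non--negative terms carrying the factor $\frac1n$. The right--hand side converges by \eqref{L1}, while (F2) applies to the integrals of $F(\bD_n)$, $F^*(\bS_n)$, and $P(\vr_n)b^+$. Hence $H$ is bounded, and
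\begin{equation}\label{L3}
\limsup_{n\to\infty}\intO{e(\vr_n,\vm_n)(\tau)}\le H(\tau)\quad\mbox{for every}\ \tau\in[0,T].
\end{equation}
Now observe that
\[
e-\kappa\,\tr[\bA]=\Big(\frac12-\kappa\Big)\frac{|\vm|^2}{\vr}+\big(P-\kappa d\,p\big)(\vr)-\vm\cdot\vu_B+\frac12\vr|\vu_B|^2 .
\]
By \eqref{S1} and the choice of $\kappa$, the first two terms are convex in $[\vr,\vm]$, and the other two are linear. For any interval $I\subset(0,T)$, (F2) and the convergence $\bA_n\to\bA(\vr,\vm)+\fR$ therefore give
\[
\int_I\left(\intO{e(\vr,\vm)}+\int_{\Ov\Omega}\D\fE(t)\right)\dt\le\liminf_{n\to\infty}\int_I\intO{e(\vr_n,\vm_n)}\dt\le\int_IH\dt .
\]
The last step follows from \eqref{E7}, \eqref{L3}, and Fatou's lemma. As $I$ is arbitrary, \eqref{W3} holds for a.a.\ $\tau$. On the exceptional null set of times we redefine $\fR(\tau)=0$, $\fE(\tau)=0$. There \eqref{W3} follows from \eqref{L3}, the weak convergence of $[\vr_n,\vm_n](\tau)$, and (F2).

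All requirements of Definition \ref{D} are now verified, and we arrive at the main result.

\begin{Theorem}[{\bf Global existence}]\label{T}
Let $\Omega\subset R^d$, $d\ge2$, be a bounded Lipschitz domain and let $T>0$. Let $p$ satisfy \eqref{S1}, let $F:R^{d\times d}_{\rm sym}\to[0,\infty)$ be a convex function satisfying $F(0)=0$ and \eqref{S3}, and let the data be as in \eqref{data}.

Then problem \eqref{P1}--\eqref{P4} has a dissipative solution in $(0,T)\times\Omega$ in the sense of Definition \ref{D}, with $\underline d=\Ov d=\max\{2,d/\underline a\}$.
\end{Theorem}

\section{Concluding remarks}

The restriction $q\le2$ in \eqref{S4} loses nothing. Suppose that $F(\bD)\ge c|\bD^0|^r-C$ for some $r>2$. Then \eqref{W3} gives $(\Ds\vv)^0\in L^r(Q)$. Extending $\vv$ by zero, mollifying in $x$, and using (F3) in a large ball, we find $\vv\in L^r(0,T;W^{1,r}_0(\Omega;R^d))$.

The convexity of $\Ov ap-P$ served only to show that $p$ is convex and that \eqref{S2} holds. The proof therefore applies unchanged to the pressures $p(\vr)+a\vr$, $a\ge0$, mentioned in \cite[Section 7]{AFN}.

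The compatibility and weak--strong uniqueness theorems \cite[Theorems 4.1, 6.3]{AFN} concern arbitrary dissipative solutions, so under their hypotheses they apply to those constructed here. We have neither used nor reproved them. Our approximate densities satisfy \eqref{P1} only in the Galerkin sense. The scheme thus gives no renormalized equation of continuity, which Definition \ref{D} does not require.

\section{Appendix}

The following lemma takes the place of \cite[Lemma 8.1]{AFN}. It is a variant of \cite[Lemma 5.1]{Li}. The truncation is borrowed from \cite{AFN}, but Rellich's theorem replaces the Div--Curl lemma.

\begin{Lemma}\label{AL}
Let $\gamma,q>1$. Let $\vr_n\ge0$ be bounded in $L^\infty(0,T;L^\gamma(\Omega))$, with $\vr_n(t)\to\vr(t)$ weakly in $L^\gamma(\Omega)$ for a.a.\ $t$. Suppose that
\[
u_n\to u\ \mbox{weakly in}\ L^q(0,T;W^{1,q}(\Omega)),\qquad \vr_nu_n\to m\ \mbox{weakly in}\ L^1(Q),\qquad \|\vr_nu_n^2\|_{L^1(Q)}\le C .
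\]
Then $m=\vr u$ a.e.\ in $Q$.
\end{Lemma}

\begin{proof}
The set $K=\{f:\|f\|_{L^\infty(\Omega)}+\|f\|_{W^{1,q}(\Omega)}\le1\}$ is precompact in $L^1(\Omega)$ by Rellich's theorem. Being uniformly bounded, it is also precompact in $L^{\gamma'}(\Omega)$. Weak convergence is uniform on precompact sets, so
\[
\delta_n(t):=\sup_{f\in K}\left|\intO{(\vr_n-\vr)(t)\,f}\right|\to0\quad\mbox{for a.a.}\ t .
\]
The functions $\delta_n$ are uniformly bounded, and hence $\delta_n\to0$ in $L^{q'}(0,T)$.

Fix $k\ge1$ and let $T_k(s)=\max\{-k,\min\{s,k\}\}$. Along a subsequence, $T_k(u_n)\to U_k$ weakly-(*) in $L^\infty(Q)$. For $\varphi\in C^1_c(Q)$,
\[
\left|\int_Q(\vr_n-\vr)T_k(u_n)\varphi\dx\dt\right|\le C(k,\varphi)\int_0^T\delta_n(t)\big(1+\|u_n(t)\|_{W^{1,q}(\Omega)}\big)\dt\to0 .
\]
Thus $\vr_nT_k(u_n)\to\vr U_k$ in $\mathcal D'(Q)$. Since $|s-T_k(s)|\le\min\{s^2/k,\,|s|^q/k^{q-1}\}$, lower semi--continuity of the $L^1$ norm gives
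\[
\|m-\vr U_k\|_{L^1(Q)}\le Ck^{-1},\qquad \|u-U_k\|_{L^1(Q)}\le Ck^{1-q},
\]
with $C$ independent of $k$. Along a suitable sequence $k\to\infty$ we therefore have $\vr U_k\to m$ and $U_k\to u$ a.e.\ in $Q$, which proves the claim.
\end{proof}

\end{document}
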